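# A short proof of the zero–one law for freezing in the infinite-bin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Mallein, Ramassamy and Singh on freezing states that, if the reproduction law of the infinite-bin model is non-increasing, then each bin stays finite with probability 0 or 1. We give a one-page proof that uses only the first Borel–Cantelli lemma and Kolmogorov's zero–one argument. It works for every reproduction law, which answers a question of those authors. We then give short proofs of their three other theorems, again with no assumption on the law.

## 1. Introduction

A *configuration* is a nonzero function $X:\mathbb Z\to\{0,1,\dots,\infty\}$ that vanishes for all large $k$. Here $X(k)$ is the number of balls in bin $k$. The configuration is *locally finite* if every $X(k)$ is finite.

Fix a configuration $X_0$ and a probability law $\mu$ on $\{1,2,\dots\}$. Let $\xi_1,\xi_2,\dots$ be independent draws from $\mu$. In the *infinite-bin model* of Foss and Konstantopoulos [FK], $X_n$ is obtained from $X_{n-1}$ by adding a ball to the bin immediately to the right of the $\xi_n$-th rightmost ball. If there are fewer than $\xi_n$ balls, nothing happens. Bin $k$ *freezes* if the increasing limit $X_\infty(k)=\lim_n X_n(k)$ is finite.

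Write $q(x)=\mathbf P(\xi_1\ge x)$ for real $x\ge0$, and set
$$d=\inf\Big\{h\in\{1,2,\dots\}:\ \sum_{n\ge1}q(n)^h<\infty\Big\},\qquad \inf\emptyset=\infty .$$

### Previous results

To my knowledge, the best previous results, and their only proofs, are those of Mallein, Ramassamy and Singh [MRS]. They define the *type* of $\mu$ as the first positive bin that freezes when $X_0$ consists of a single infinite bin at $0$, provided this index is almost surely constant. Their theorems are as follows.

- **Zero–one law** (Theorem 1.3). If $\mu(1)\ge\mu(2)\ge\cdots$, each bin freezes with probability 0 or 1. Their Remark 1.4 notes that eventual monotonicity suffices, and leaves open whether the assumption can be dropped.
- **Bounded configurations** (Theorem 1.2). If $X_0$ is bounded, every bin freezes almost surely.
- **The type** (Theorem 1.7). If $\mu$ is regularly varying, its type is $d$. The type of a general law is left open.
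- **Locally finite configurations** (Theorem 1.9). If $\mu$ is non-increasing and of finite type, every bin freezes almost surely from every locally finite $X_0$. If $\mu$ has infinite type, there is a locally finite $X_0$ from which almost surely no bin freezes.

Their argument for the zero–one law uses two coupling lemmas, a negative correlation inequality, and the Kochen–Stone theorem [KS]. The second coupling is a randomized construction with four cases, and it is where monotonicity is needed.

### What is new

**Theorem 1.** *For every law $\mu$, every configuration $X_0$ and every $k\in\mathbb Z$,*
$$\mathbf P(X_\infty(k)<\infty)\in\{0,1\}.$$

The whole proof is in Section 2. The new observation is that resampling finitely many draws changes the content of each bin by an amount that stays bounded in time. No correlation estimate is needed.

Section 3, which is independent of Section 2, proves the remaining theorems for arbitrary laws.

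**Theorem 2.** *Let $\mu$ be any law.*

*(a) If $X_0$ is bounded, then $\sup_k\mathbf E X_\infty(k)<\infty$.*

*(b) Suppose that $X_0$ has its rightmost infinite bin at $0$, and let $h\ge1$. Almost surely, bin $h$ freezes if and only if $\sum_n q(n)^h<\infty$. In particular, $\mu$ has type $d$.*

*(c) If $d<\infty$ and $X_0$ is locally finite, then almost surely every bin freezes.*

*(d) If $d=\infty$, there is a locally finite $X_0$ from which almost surely no bin freezes.*

Part (b) removes the assumption of regular variation, and part (c) removes monotonicity. I do not reprove the growth rates for regularly varying laws in [MRS, Proposition 4.1].

No result of [MRS] is used, but some of its ideas are. Lemma 3 is a variant of their observation that each ball has finitely many children (their Lemma 2.3 and Corollary 2.4). The proofs of (a) and (d) are shorter versions of their contraction argument and their recursive construction. The cumulative counts $S_n(k)$ below appear in [MR, Section 2].

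## 2. Proof of the zero–one law

Let $a$ be the smallest point of the support of $\mu$, and let $p=\mu(a)>0$. Put
$$S_n(k)=\sum_{j\ge k}X_n(j).$$
This is non-decreasing in $n$ and non-increasing in $k$. For fixed $k$ it is either always finite or always infinite. The definition of the model says that
$$S_{n+1}(k+1)=S_n(k+1)+\mathbf 1\{\xi_{n+1}\le S_n(k)\},\tag{1}$$
$$X_{n+1}(k+1)=X_n(k+1)+\mathbf 1\{S_n(k+1)<\xi_{n+1}\le S_n(k)\}.\tag{2}$$

**Lemma 3.** *Almost surely, for every $k\in\mathbb Z$ and every $C<\infty$, only finitely many $n$ satisfy*
$$0\le S_n(k)-\xi_{n+1}\le C.\tag{3}$$

*Proof.* Let $s\ge a$ be an integer. If $S_n(k)=s$ and $\xi_{n+1}=a$, then $S_{n+1}(k)=s+1$. So these events are disjoint for different $n$. As $\xi_{n+1}$ is independent of $S_n(k)$, we get $p\sum_n\mathbf P(S_n(k)=s)\le1$. Hence, for every integer $c\ge0$,
$$\sum_n\mathbf P\big(S_n(k)-\xi_{n+1}=c\big)=\sum_{r\ge a}\mu(r)\sum_n\mathbf P\big(S_n(k)=r+c\big)\le\frac1p .$$
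Apply the Borel–Cantelli lemma to each of the countably many pairs $(k,c)$. ∎

*Proof of Theorem 1.* Suppose first that $X_0$ has finitely many balls. Bins far to the left then stay empty. If bin $k$ freezes, then by (2) bin $k+1$ grows only when (3) holds with $C=X_\infty(k)$, so it freezes too. Thus almost surely every bin freezes.

Now suppose that $X_0$ has infinitely many balls, and fix $m\ge1$. Let $(\xi'_n)$ be obtained from $(\xi_n)$ by replacing the first $m$ draws with fresh independent ones. Let $X'$ be the process started from $X_0$ and driven by $(\xi_n')$, with counts $S'$. We work on the almost sure event that Lemma 3 holds for both processes. Call $k$ *good* if
$$\sup_n|S_n(k)-S'_n(k)|<\infty,$$
where $\infty-\infty=0$.

*All sufficiently negative $k$ are good.* Choose $j$ with $S_0(j)\ge\max_{n\le m}\max(\xi_n,\xi'_n)$. Then $S_n(k)=S'_n(k)$ for all $k\le j$, by (1) and induction on $n$. Indeed, during the first $m$ steps all the relevant indicators equal $1$, and afterwards the two processes use the same draws.

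*If $k$ is good, so is $k+1$.* Let $C=\sup_n|S_n(k)-S'_n(k)|$ and let $n\ge m$. By (1), the counts at $k+1$ have different increments at step $n+1$ only if
$$S'_n(k)<\xi_{n+1}\le S_n(k)\qquad\text{or}\qquad S_n(k)<\xi_{n+1}\le S'_n(k).$$
In that case (3) holds for one of the two processes. This happens only finitely often, so $k+1$ is good.

Hence every $k$ is good. Fix $k$. If $S_0(k)=\infty$, then by (2) bin $k$ never changes and there is nothing to prove. Otherwise $X_n(k)=S_n(k)-S_n(k+1)$, so $X_n(k)-X'_n(k)$ is bounded in $n$. The event $F=\{X_\infty(k)<\infty\}$ therefore coincides almost surely with $\{X'_\infty(k)<\infty\}$, which is independent of $(\xi_1,\dots,\xi_m)$.

Since $m$ is arbitrary, $F$ is independent of the whole sequence $(\xi_n)$, and hence of itself. Thus $\mathbf P(F)\in\{0,1\}$. ∎

## 3. Which bins freeze

Let $\mathcal F_n=\sigma(\xi_1,\dots,\xi_n)$. We use Lévy's conditional Borel–Cantelli lemma in the following standard form [F].

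> **(BC)** If $Z_n\in[0,1]$ is $\mathcal F_n$-measurable for each $n\geq 1$, then almost surely the series $\sum_n Z_n$ and $\sum_n\mathbf E[Z_n\mid\mathcal F_{n-1}]$ both converge or both diverge.

If $X_0$ has fewer than $a$ balls, nothing ever happens. So assume that it has at least $a$. Once $S_n(k)\ge a$, each later draw of $a$ increases the counts at both $k$ and $k+1$. We have $S_0(k)\ge a$ for all sufficiently negative $k$. Induction on $k$ and the strong law of large numbers therefore give, with $\varepsilon=p/2$,
$$\text{almost surely, for every }k,\qquad S_n(k)\ge\varepsilon n\ \text{ for all large }n.\tag{4}$$

### Ranks

Fix $k$ with $S_0(k)<\infty$. Number the balls that ever lie in bin $k$ as $i=1,2,\dots$ in order of arrival. Let $t_i$ be the arrival time of ball $i$, with $t_i=0$ for initial balls. At time $n\ge t_i$, ball $i$ has *rank*
$$R_n(i)=S_n(k+1)+i\le S_n(k).$$
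Its *birth rank* is $r_i=R_{t_i}(i)\ge i$. By (2), the conditional probability given $\mathcal F_n$ that bin $k+1$ grows at step $n+1$ is
$$\pi_n=\sum_{i:\,t_i\le n}\mu(R_n(i)).$$

If $\mu(R_n(i))>0$ and $\xi_{n+1}=a$, then $\xi_{n+1}\le S_n(k)$, so the rank of ball $i$ increases by (1). The nonzero terms in the following sum thus correspond to distinct ranks, and
$$\sum_{n\ge t_i}\mu(R_n(i))\,\mathbf 1\{\xi_{n+1}=a\}\le q(r_i).\tag{5}$$

On the other hand, the rank has increments $0$ or $1$ and tends to infinity by (4). It therefore visits every $r\ge r_i$. For every integer $h\ge0$, with the convention $0^0=1$, this gives
$$\sum_{n\ge t_i}q(R_n(i))^h\mu(R_n(i))\ \ge\ \sum_{r\ge r_i}q(r)^h\mu(r)\ \ge\ \frac{q(r_i)^{h+1}}{h+1}.\tag{6}$$
The last step follows by summing $q(r)^{h+1}-q(r+1)^{h+1}\le(h+1)q(r)^h\mu(r)$.

### Proof of Theorem 2(a)

Let $A=\sup_kX_0(k)$, and choose an integer $L$ with $q(L)\le p/2$. By (5) and $r_i\ge i$, for every $k$ and $N$,
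$$
\begin{aligned}
p\,\mathbf E[X_N(k+1)-X_0(k+1)]&=\mathbf E\sum_{n<N}\pi_n\mathbf 1\{\xi_{n+1}=a\}\\
&\le\mathbf E\sum_{i\le X_N(k)}q(i)\ \le\ L+\frac p2\,\mathbf EX_N(k).
\end{aligned}
$$
The number $M_N=\sup_k\mathbf EX_N(k)$ is at most $A+N$, so it is finite. It satisfies $M_N\le A+L/p+M_N/2$, whence $M_N\le2(A+L/p)$. Let $N\to\infty$. ∎

### Passing from one bin to the next

For $k$ with $S_0(k)<\infty$, define two sums over the balls of bin $k$:
$$U_h(k)=\sum_iq(\varepsilon t_i)^h,\qquad W_h(k)=\sum_iq(r_i)^h .$$
Note that $U_0(k)=W_0(k)=X_\infty(k)$.

**Lemma 4.** *Let $S_0(k)<\infty$ and let $h\ge0$ be an integer. Almost surely:*

*(i) if $U_{h+1}(k)<\infty$, then $U_h(k+1)<\infty$;*

*(ii) if $W_{h+1}(k)=\infty$, then $W_h(k+1)=\infty$.*

*Proof.* Let $I_{n+1}=X_{n+1}(k+1)-X_n(k+1)$. Throughout, $i$ ranges over the balls of bin $k$.

(i) Put $u_n=q(\varepsilon(n+1))^h$, so that $U_h(k+1)=X_0(k+1)+\sum_n u_nI_{n+1}$. Given $\mathcal F_n$, the variables $u_nI_{n+1}$ and $u_n\pi_n\mathbf 1\{\xi_{n+1}=a\}$ have means $u_n\pi_n$ and $pu_n\pi_n$. By (BC), their series converge or diverge together. Since $u_n\le q(\varepsilon t_i)^h$ for $n\ge t_i$, inequality (5) gives
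$$\sum_nu_n\pi_n\mathbf 1\{\xi_{n+1}=a\}\le\sum_iq(\varepsilon t_i)^h\,q(r_i).$$
By (4), $r_i\ge\varepsilon t_i$ for all but finitely many $i$. So the right side is finite when $U_{h+1}(k)$ is finite.

(ii) A ball entering bin $k+1$ at step $n+1$ has birth rank $S_n(k+1)+1$. Put $w_n=q(S_n(k+1)+1)^h$, so that $W_h(k+1)\ge\sum_nw_nI_{n+1}$. By (BC), this series diverges when $\sum_nw_n\pi_n$ does. Since $w_n\ge q(R_n(i))^h$ for $n\geq t_i$, inequality (6) gives
$$\sum_nw_n\pi_n\ge \frac{W_{h+1}(k)}{h+1}.\qquad ∎$$

### Proof of Theorem 2(b)

Let $s=S_0(1)<\infty$. By (1), $S_n(1)=s+n$. So bin $1$ receives a ball at step $n$ exactly when $\xi_n\ge s+n$, and that ball has birth rank $s+n$.

Suppose that $\sum_nq(n)^h<\infty$. Since $q$ is non-increasing, also $\sum_nq(\varepsilon n)^h<\infty$. Hence
$$\mathbf EU_{h-1}(1)=X_0(1)+\sum_{n\ge1}q(\varepsilon n)^{h-1}q(s+n)<\infty .$$
Applying Lemma 4(i) $h-1$ times gives $X_\infty(h)=U_0(h)<\infty$ almost surely.

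Suppose instead that $\sum_nq(n)^h=\infty$. By (BC), almost surely
$$W_{h-1}(1)\ge\sum_{n\ge1}q(s+n)^{h-1}\mathbf 1\{\xi_n\ge s+n\}=\infty .$$
Applying Lemma 4(ii) $h-1$ times gives $X_\infty(h)=W_0(h)=\infty$ almost surely. ∎

### Proof of Theorem 2(c)

Every $S_0(k)$ is finite, and at most one ball arrives at each step. So for every $k$,
$$U_d(k-d)\le X_0(k-d)+\sum_{n\ge1}q(\varepsilon n)^d<\infty .$$
Applying Lemma 4(i) $d$ times gives $X_\infty(k)<\infty$ almost surely. ∎

### Proof of Theorem 2(d)

Set $X_0(k)=0$ for $k\ge0$. We choose the positive integers $x_m=X_0(-m)$ recursively for $m\geq1$.

Given $x_1,\dots,x_{m-1}$, let $Y_0$ agree with $X_0$ to the right of $-m$, be infinite at $-m$, and vanish to the left of $-m$. Run $Y$ with the draws $(\xi_n)$. By (b) and translation invariance, $Y_\infty(k)=\infty$ almost surely for all $k>-m$. Choose first $N$ and then $x_m$ so large that the event
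$$\{Y_N(k)\ge m\text{ for all }|k|<m\}\cap\{\xi_1,\dots,\xi_N\le x_m\}$$
has probability at least $1-1/m$.

On this event the first $N$ draws select only balls in bins $\ge-m$. By induction on time, $X$ and $Y$ then place their first $N$ new balls in the same bins, whatever $x_{m+1},x_{m+2},\dots$ are. Hence $\mathbf P(X_\infty(k)\ge m)\ge1-1/m$ for all $m>|k|$. Let $m\to\infty$. ∎

## 4. A remark on the earlier argument

Let $B_n$ be the event that a given bin grows at step $n$. The argument in [MRS, Section 3.1] applies the Kochen–Stone theorem using $\mathbf P(B_n\cap B_m)\le\mathbf P(B_n)\mathbf P(B_m)$ for $n<m$. It derives this inequality conditionally on $\mathcal F_{n-1}$, and the unconditional version can fail.

For example, take $\mu$ uniform on $\{1,2,3\}$, start with one ball in bin $0$, and consider bin $2$. Then $\mathbf P(B_3\mid\mathcal F_2)=X_2(1)/3$. We have $\mathbf EX_2(1)=2/3$, while $X_2(1)=1$ on $B_2$. Thus
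$$\mathbf P(B_3\mid B_2)=\tfrac13>\tfrac29=\mathbf P(B_3).$$
That route therefore needs an additional argument. The proof in Section 2 does not involve this inequality.
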